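\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mydef}{Definition}[section]
\newtheorem{assumptions}{Assumptions}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title{A Short Proof of Convergence for the\\ $k$-Means Minimization Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-means method summarizes a sample by $k$ centers which minimize an average cost.
Thorpe, Theil, Johansen and Cade proved that, for centers in a reflexive Banach space, the minimum converges almost surely as the sample grows, and the minimizers converge weakly along subsequences to minimizers of a limiting problem.
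They treat separately centers in the data space and regularized centers in a different space.
We derive both theorems, under weaker assumptions, from one short argument in which centers may sit at infinity and the data are binned into small cells.
It needs no a priori bound on the empirical minimizers, no recovery sequences and no weak convergence of measures.
Its only inputs are the strong law of large numbers, Fatou's lemma and the weak compactness of bounded sets.
\end{abstract}

\section{Introduction}

The $k$-means method chooses $k$ centers so that an observation is, on average, as cheap as possible to assign to one of them.
The centers need not be objects of the same kind as the observations: in tracking, for instance, one observes points and estimates curves.
A basic requirement of the method is that its output should settle down as the sample grows.

To make this precise, let $\xi_1,\xi_2,\dots$ be independent observations with law $P$ on a space $X$, let the centers $\mu=(\mu_1,\dots,\mu_k)$ lie in a Banach space $Y$, and let $d:X\times Y\to[0,\infty)$ be a cost.
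Writing $\bigwedge$ for a minimum, the empirical and limiting energies are
\begin{equation}\label{eq:energies}
f_n(\mu)=\frac1n\sum_{i=1}^n\bigwedge_{j=1}^k d(\xi_i,\mu_j)+\lambda r(\mu),
\qquad
f_\infty(\mu)=\int_X\bigwedge_{j=1}^k d(x,\mu_j)\,P(\mathrm dx)+\lambda r(\mu),
\end{equation}
where $\lambda r$ is an optional regularization term.
The main result of Thorpe, Theil, Johansen and Cade \cite{ttjc} says that, almost surely, $\min f_n\to\min f_\infty$, every sequence of minimizers is weakly precompact, and its weak limit points minimize $f_\infty$.
It has two forms: Theorem~3.5 of that paper, for $Y=X$ without regularization, and Theorem~4.6, for general $Y$ with $\lambda>0$.
Our purpose is to give a simpler proof of both.

The Euclidean case goes back to Pollard \cite{pollard}, who first confines the empirical centers to a ball, by comparing the problems with $k$ and $k-1$ centers, and then applies a uniform law of large numbers.
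Extensions to Banach spaces are due to Cuesta and Matr\'an \cite{cuesta}, P\"arna \cite{parna} and Lember \cite{lember}.
The proof in \cite{ttjc} keeps Pollard's confinement step and replaces the uniform law by $\Gamma$-convergence.
More recently Jaffe \cite{jaffe} has treated costs that are powers of a metric, by proving a continuity theorem for the clustering map between spaces of measures and of sets.
For such costs he obtains considerably more than the results of \cite{ttjc}, but his setting does not include general $d$, $Y\ne X$ or regularization.

The argument below avoids three parts of the proof in \cite{ttjc}.
\begin{itemize}
\item \emph{The confinement step.}
We let a center equal $\infty$.
Every sequence of centers then has a convergent subsequence, and boundedness becomes a consequence of the convergence theorem.
The empirical problems with $k$ and $k-1$ centers are never compared.
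One only has to see that a minimizer of $f_\infty$ does not waste a center at infinity.
\item \emph{The recovery sequences.}
The upper bound is needed at just one deterministic point, where it is the scalar strong law.
No cut-off functions or tail estimates appear.
\item \emph{Weak convergence of measures.}
The lower bound in \cite{ttjc} rests on the almost sure weak convergence of empirical measures \cite{varadarajan} and on Fatou's lemma for weakly converging measures \cite{fkz}.
We obtain it in a few lines by counting the observations in small cells.
\end{itemize}

The individual ideas have precedents.
Compactifying the parameter space and using a one-sided bound is the method of Wald \cite{wald}; see \cite[Section~5.2.1]{vdv}.
Its modern form is the epigraphical law of large numbers \cite{aw,hess}.
Those results localize in a metric parameter space, whereas we localize in the data space and need only convergent sequences of parameters.
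The inequality in Lemma~\ref{lem:cells} is a special case of the Fatou lemma of \cite{serfozo,fkz}, and partitions into small cells are familiar from the proof of Skorokhod's representation theorem.
Discarding divergent centers, and observing that an extra center lowers the energy, are standard devices in this subject \cite{pollard,cuesta,lember,ttjc}.
What we contribute is a combination of these ideas that gives a short, self-contained proof of both theorems.

Section~\ref{sec:prelim} contains the common argument.
Section~\ref{sec:same} applies it when $Y=X$, and Section~\ref{sec:general} applies it to general $Y$ and to the smoothing problem which motivated \cite{ttjc}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a separable metric space and $Y$ is a separable reflexive Banach space.
We put $\|\mu\|_k=\max_j\|\mu_j\|_Y$.
The empirical measure of $\xi_1,\dots,\xi_n$ is $P_n$; its dependence on the outcome $\omega$ is suppressed.
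We write $Qh=\int h\,\mathrm dQ$ and use the convention $0\cdot\infty=0$.

Three standard facts will be used.
The strong law states that $P_nh\to Ph$ almost surely for each $P$-integrable $h$.
Fatou's lemma states that $Q(\liminf h_n)\le\liminf Qh_n$ for any measure $Q$ and measurable $h_n\ge0$.
Finally, bounded subsets of $Y$ are weakly precompact and weakly metrizable.
Thus a bounded sequence has weakly convergent subsequences, and their limits are exactly its weak limit points.

\begin{mydef}[Centers at infinity]
Let $\bar Y=Y\cup\{\infty\}$ and $\|\infty\|_Y=\infty$.
For $y_n\in\bar Y$ we write $y_n\wto\infty$ if $\|y_n\|_Y\to\infty$.
We write $y_n\wto y\in Y$ if $y_n$ lies in $Y$ for all large $n$ and converges weakly to $y$.
Convergence in $\bar Y^k$ is coordinatewise.
\end{mydef}

A sequence in $\bar Y$ either tends to $\infty$ or has a bounded subsequence.
Hence \emph{every sequence in $\bar Y^k$ has a convergent subsequence}.

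In this section the energies are
\[ f_n(\mu)=P_nG_\mu,\qquad f_\infty(\mu)=PG_\mu\qquad(\mu\in\bar Y^k), \]
where the functions $G_\mu:X\to[0,\infty]$ satisfy
\begin{equation}\label{eq:lsc}
G_\mu(x)\le\liminf_{n\to\infty}G_{\mu^n}(x_n)
\qquad\text{whenever } x_n\to x \text{ in } X \text{ and } \mu^n\wto\mu \text{ in } \bar Y^k.
\end{equation}
Taking $\mu^n=\mu$ shows that each $G_\mu$ is lower semi-continuous, and so Borel.
Taking $x_n=x$ and applying Fatou's lemma to a convergent minimizing sequence shows that $f_n$ and $f_\infty$ attain their minima on $\bar Y^k$.

\begin{lemma}\label{lem:cells}
Assume \eqref{eq:lsc}.
On an event of probability one, which does not depend on $G$, the following holds.
Whenever $\mu^n\wto\mu$ in $\bar Y^k$ as $n\to\infty$ along a subsequence of $\mathbb N$, we have, along that subsequence,
\[ f_\infty(\mu)\le\liminf_n f_n(\mu^n). \]
\end{lemma}

\begin{proof}
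By separability, for each $l\in\mathbb N$ there is a countable partition $\Pi_l$ of $X$ into non-empty Borel cells of diameter at most $1/l$.
By the strong law, almost surely $P_n(A)\to P(A)$ for all the countably many cells $A$.
Fix such an outcome, and let $n$ run along the given subsequence.

Let $h_l$ be the function equal to $\liminf_n\inf_AG_{\mu^n}$ on each cell $A\in\Pi_l$.
By Fatou's lemma for sums,
\[
\liminf_n f_n(\mu^n)\ \ge\ \liminf_n\sum_{A\in\Pi_l}P_n(A)\inf_AG_{\mu^n}\ \ge\ Ph_l
\qquad\text{for every } l.
\]
By Fatou's lemma again, it suffices to show that $G_\mu(x)\le\liminf_l h_l(x)$ for each $x$.
Let $t>\liminf_lh_l(x)$.
For infinitely many $l$, the cell of $\Pi_l$ containing $x$ has $\inf_AG_{\mu^n}<t$ for infinitely many $n$.
We can therefore choose $n_1<n_2<\cdots$ and $x_i\to x$ with $G_{\mu^{n_i}}(x_i)<t$, and \eqref{eq:lsc} gives $G_\mu(x)\le t$.
\end{proof}

\begin{theorem}[Convergence of Minimizers]\label{thm:abstract}
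Assume \eqref{eq:lsc}, and that
\begin{itemize}
\item[(i)] replacing the infinite centers of $\mu$ by $0$ never increases $G_\mu$;
\item[(ii)] $\theta=\min_{\bar Y^k}f_\infty$ is finite and is attained only at points of $Y^k$.
\end{itemize}
Then $f_\infty$ and all the $f_n$ attain their minima on $Y^k$.
Almost surely $\min_{Y^k}f_n\to\min_{Y^k}f_\infty$, every sequence of minimizers $\mu^n\in Y^k$ of $f_n$ is weakly precompact, and all its weak limit points minimize $f_\infty$.
\end{theorem}

\begin{proof}
By (i), each energy attains its minimum over $\bar Y^k$ at a point of $Y^k$.
Fix a minimizer $\mu^*$ of $f_\infty$.
Almost surely $f_n(\mu^*)\to\theta$, by the strong law, and the conclusion of Lemma~\ref{lem:cells} holds.
Fix such an outcome and any minimizers $\mu^n\in Y^k$ of $f_n$.
Along any subsequence on which $\mu^n\wto\mu$ in $\bar Y^k$,
\[
\theta\le f_\infty(\mu)\le\liminf_n f_n(\mu^n)\le\limsup_n f_n(\mu^n)\le\lim_n f_n(\mu^*)=\theta .
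\]
So $f_n(\mu^n)\to\theta$ along this subsequence, $\mu$ minimizes $f_\infty$, and $\mu\in Y^k$ by (ii).
Every subsequence contains one of this kind.
Hence $f_n(\mu^n)\to\theta$ along the whole sequence, and no subsequence has $\|\mu^n\|_k\to\infty$.
Thus $(\mu^n)$ is bounded, and so weakly precompact.
\end{proof}

\section{Convergence when \texorpdfstring{$Y=X$}{Y=X}}\label{sec:same}

Let $X=Y$ be a separable reflexive Banach space, and omit the term $\lambda r$ from \eqref{eq:energies}.
Of the assumptions below, the first ties the cost to the norm, the second is lower semi-continuity, and the third ensures that there is work for all $k$ centers.
They are contained in Assumptions~1.1, 1.2 and~1.4 of \cite{ttjc} respectively.
That paper also requires $M$ to be subadditive up to a constant and $d$ to be continuous and measurable in $x$, which we do not need to assume.

\begin{assumptions}\label{ass:one}
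The cost $d:X\times X\to[0,\infty)$ and the law $P$ have the following properties.
\begin{itemize}
\item[1.1.] For all $x,y\in X$,
\[ m(\|x-y\|_X)\le d(x,y)\le M(\|x-y\|_X), \]
where $m,M:[0,\infty)\to[0,\infty)$ are continuous and strictly increasing, $m$ is unbounded, $M(0)=0$ and $\int M(\|x\|_X)\,P(\mathrm dx)<\infty$.
\item[1.2.] If $x_n\to x$ and $y_n\wto y$ in $X$, then $d(x,y)\le\liminf_n d(x_n,y_n)$.
\item[1.3.] The support of $P$ has at least $k$ points. That is, there are $k$ distinct points around which every ball has positive probability.
\end{itemize}
\end{assumptions}

A center at infinity serves no observation, so we set
\[ d(x,\infty)=\infty,\qquad G_\mu(x)=\bigwedge_{j=1}^kd(x,\mu_j)\qquad(\mu\in\bar X^k). \]
The inequality in Assumption~1.2 remains true for $y=\infty$, since $x_n\to x$ and $y_n\wto\infty$ force $d(x_n,y_n)\to\infty$ by the lower bound in Assumption~1.1.
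A lower limit commutes with a finite minimum, so \eqref{eq:lsc} holds.

\begin{proposition}\label{prop:finite}
Under Assumptions~\ref{ass:one}, the minimum of $f_\infty$ over $\bar X^k$ is finite and no minimizer has a center at infinity.
\end{proposition}

\begin{proof}
The minimum is at most $f_\infty(0)\le\int M(\|x\|_X)\,P(\mathrm dx)<\infty$.
Suppose that a minimizer $\mu$ has an infinite center.
It has fewer than $k$ finite centers, so some point $a$ of the support of $P$ is not among them, and $G_\mu(a)>0$ by Assumption~1.1.
Now $G_\mu$ is lower semi-continuous, while $d(x,a)\le M(\|x-a\|_X)\to0$ as $x\to a$.
Hence $d(\cdot,a)<G_\mu$ on a ball around $a$, and this ball has positive probability.
Moving the infinite center to $a$ replaces $G_\mu$ by $G_\mu\wedge d(\cdot,a)$.
Since $PG_\mu<\infty$, this strictly lowers $f_\infty$, a contradiction.
\end{proof}

We now obtain \cite[Theorem~3.5]{ttjc}.

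\begin{theorem}\label{thm:same}
Under Assumptions~\ref{ass:one}, the energies $f_n$ and $f_\infty$ have minimizers in $X^k$, and almost surely
\[ \lim_{n\to\infty}\min_{X^k}f_n=\min_{X^k}f_\infty . \]
Moreover, almost surely, every sequence of minimizers of $f_n$ is weakly precompact and all its weak limit points minimize $f_\infty$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:abstract}.
Condition \eqref{eq:lsc} was checked above, (i) holds because $d(x,0)\le d(x,\infty)$, and (ii) is Proposition~\ref{prop:finite}.
\end{proof}

\section{The Case of General \texorpdfstring{$Y$}{Y}}\label{sec:general}

When $Y$ differs from $X$ the cost need not control the norm of a center, and the regularization takes over this task.
We first prove the general result and then apply it to smoothing.

\subsection{Convergence for General \texorpdfstring{$Y$}{Y}}

Let $X$ and $Y$ be as in Section~\ref{sec:prelim}, and let $\lambda>0$ in \eqref{eq:energies}.
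The assumptions below follow from Assumptions~2 of \cite{ttjc}.
There $r$ is finite and each $d(\cdot,y)$ is bounded on the support of $P$, so that $f_\infty$ is finite everywhere; we need it to be finite at only one point.
Allowing $r=\infty$ lets us impose constraints on the centers.

\begin{assumptions}\label{ass:two}
The cost $d:X\times Y\to[0,\infty)$, the regularization $r:Y^k\to[0,\infty]$ and the law $P$ have the following properties.
\begin{itemize}
\item[2.1.] $f_\infty(\mu)<\infty$ for some $\mu\in Y^k$.
\item[2.2.] If $x_n\to x$ in $X$ and $y_n\wto y$ in $Y$, then $d(x,y)\le\liminf_nd(x_n,y_n)$.
\item[2.3.] If $\mu^n\wto\mu$ in $Y^k$, then $r(\mu)\le\liminf_nr(\mu^n)$.
\item[2.4.] $r(\mu)\to\infty$ as $\|\mu\|_k\to\infty$.
\end{itemize}
\end{assumptions}

The next theorem contains \cite[Theorem~4.6]{ttjc}.

\begin{theorem}\label{thm:general}
Under Assumptions~\ref{ass:two}, the energies $f_n$ and $f_\infty$ have minimizers in $Y^k$, and almost surely
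\[ \lim_{n\to\infty}\min_{Y^k}f_n=\min_{Y^k}f_\infty . \]
Moreover, almost surely, every sequence of minimizers of $f_n$ is weakly precompact and all its weak limit points minimize $f_\infty$.
\end{theorem}

\begin{proof}
Let $G_\mu(x)=\bigwedge_jd(x,\mu_j)+\lambda r(\mu)$ for $\mu\in Y^k$, and let $G_\mu\equiv\infty$ if $\mu$ has an infinite center.
Condition \eqref{eq:lsc} follows from Assumptions~2.2 and~2.3 when the limit $\mu$ lies in $Y^k$, and from Assumption~2.4 when it does not.
In Theorem~\ref{thm:abstract}, (i) is trivial, and (ii) follows from Assumption~2.1 because $f_\infty=\infty$ outside $Y^k$.
\end{proof}

This completes the proof of the two main theorems.
Although $\Gamma$-convergence was not needed, it is easily recovered.

\begin{remark}\normalfont
Under the full assumptions of \cite{ttjc}, the function $g_\mu=\bigwedge_jd(\cdot,\mu_j)$ is continuous for each $\mu\in Y^k$.
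Lemma~\ref{lem:cells} gives the lower bound required for $\Gamma$-convergence.
It also gives, almost surely, $\liminf P_nh\ge Ph$ for all continuous $h\ge0$ at once.
When $Y=X$, take $h=\gamma M(\|\cdot\|_X)+\gamma M(\|\mu_1\|_X)-g_\mu$, with $\gamma$ the subadditivity constant of $M$, and apply the strong law to $M(\|\cdot\|_X)$.
For general $Y$, take $h=(c-g_\mu)^+$, with $c$ a bound for $g_\mu$ on the support of $P$.
In both cases we find that, almost surely, $\limsup f_n(\mu)\le f_\infty(\mu)$ for all $\mu$.
Constant sequences are therefore recovery sequences, which gives \cite[Theorems~3.2 and~4.4]{ttjc}.
\end{remark}

\subsection{Application to the Smoothing-Data Association Problem}

Here an observation is a pair $(t,z)\in X=[0,T]\times\mathbb R^\kappa$ and a center is a curve in $Y=H^2([0,T];\mathbb R^\kappa)$.
As in \cite{ttjc}, we fix $N>0$ and restrict the centers to $C=\{y\in Y:\sup_t|y(t)|\le N\}$.
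Accordingly we put
\[
d((t,z),y)=|z-y(t)|^2,\qquad
r(\mu)=\begin{cases}\sum_{j=1}^k\|\partial^2\mu_j\|_{L^2}^2&\text{if }\mu\in C^k,\\ \infty&\text{otherwise.}\end{cases}
\]
The following is \cite[Theorem~4.7]{ttjc}, with a second moment condition in place of compact support.
Further results for this model, including rates of convergence, can be found in \cite{tj}.

\begin{theorem}
If $\int|z|^2\,P(\mathrm dt,\mathrm dz)<\infty$, then the conclusions of Theorem~\ref{thm:general} hold for this problem, and every weakly convergent subsequence of minimizers converges uniformly on $[0,T]$.
\end{theorem}

\begin{proof}
We use two standard properties of $H^2$ on a bounded interval \cite[Chapter~8]{brezis}: it embeds compactly in $C^0$, and $\|y\|_{H^2}\le c\,(\|y\|_{L^2}+\|\partial^2y\|_{L^2})$ for some constant $c$.
By the first, weak convergence implies uniform convergence.
This proves the last claim and Assumption~2.2, and shows that $C$ is closed under weak limits.
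Assumption~2.3 then follows from the weak lower semi-continuity of the $L^2$ norm.
The second property gives Assumption~2.4, since $\|y\|_{L^2}\le N\sqrt T$ on $C$.
Finally $f_\infty(0)=\int|z|^2\,\mathrm dP<\infty$, which is Assumption~2.1.
\end{proof}

\end{document}
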